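\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}

\allowdisplaybreaks

\newcommand{\order}{{\cal O}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Wc}{\mathring{W}}

\begin{document}

\begin{titlepage}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\vspace{0.7cm}
\begin{center}
\Large\bf
The Compton subtraction function between the chiral and short-distance limits
\end{center}

\vspace{1.5cm}

\begin{abstract}
\vspace{0.2cm}
\noindent
We derive the nonanalytic pion mass dependence of the nucleon subtraction
function $W_1(0,Q^2)$ at arbitrary fixed $Q^2>0$, through order
$m_\pi^2\ln m_\pi$. The leading term is fixed by $\tau$ decay data. It starts at
three times the value suggested by the heavy baryon expansion, to which we
connect it in closed form, and it falls as $1/Q^4$. We also reduce the operator
product expansion of $W_1(0,Q^2)$, at every power of $1/Q^2$, to measured
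structure functions and to scalar operators with the Wilson coefficients of
vacuum polarization. This gives the $1/Q^2$ term through order $\alpha_s^2$, and
the first power correction. The dipole relation between the $1/Q^2$ coefficient
and low-energy constants is shown to be false in QCD.

\vfil
\end{abstract}
\end{titlepage}

\section{Review}

In Ref.~\cite{HP}, Hill and Paz used the operator product expansion (OPE) to find
the $1/Q^2$ term of the subtraction function $W_1(0,Q^2)$, correcting and
extending the work of Collins~\cite{Collins}. They kept the first nonvanishing
coefficient of each dimension-four operator, and assigned an uncertainty to power
corrections. The function enters both the muonic hydrogen Lamb shift and the
electromagnetic mass of the nucleon.

At small $Q^2$ the function is known from chiral lagrangians~\cite{NP,BM}. Birse
and McGovern (BM) continued their result to large $Q^2$ with a dipole form, and
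regarded the comparison with the OPE as support for this
procedure~\cite{BM,Comment}. Hill and Paz answered that no such connection had
been established in QCD, and that the Born subtraction involved is a matter of
convention~\cite{Reply}. Gasser, Leutwyler and Rusetsky later found a subtraction
point at which the leading spin-2 operators drop out~\cite{GLR}. Lattice results
have also become available~\cite{Fu,Can}. The intermediate region is still
bridged by interpolation, or by assuming Reggeon dominance (see Ref.~\cite{CDG}
for a recent analysis).

Here we determine how the chiral loops continue through this region, and which
terms of the OPE they become. We then extend the OPE beyond leading order and
leading power. The closest earlier work on the first question is the observation
that soft pions mix vector and axial correlators at finite
temperature~\cite{DEI}, and that the pion cloud does the same in nuclear matter
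at order $m_\pi$~\cite{Krippa,CDE}. The linear term in Eq.~(\ref{main}) is the
single-nucleon form of that effect. To our knowledge the complete next order, the
matching to the heavy baryon amplitude in Eq.~(\ref{cross}), and the consequences
for $W_1(0,Q^2)$ are new. On the second question, the angular average that we use
goes back to Refs.~\cite{Cottingham,Nachtmann,Collins}, and similar integrals
occur in the mass formula of Ref.~\cite{GLR}. The Wilson coefficients that we
assemble are taken from the literature.

We follow the conventions of Ref.~\cite{HP}. The connected, spin-averaged matrix
element of
\be
T^{\mu\nu}(q)=i\int d^4x\,e^{iq\cdot x}\,T\{J^\mu(x/2)J^\nu(-x/2)\}
\ee
in a relativistically normalized nucleon state of momentum $k$ and mass $M$ is
\be
W^{\mu\nu}=P^{\mu\nu}W_1(\nu,Q^2)+\hat k^\mu\hat k^\nu W_2(\nu,Q^2)\,,
\qquad P^{\mu\nu}=-g^{\mu\nu}+\frac{q^\mu q^\nu}{q^2}\,,
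\ee
with $\hat k^\mu=-P^{\mu\nu}k_\nu$, $\nu=2k\cdot q$ and $Q^2=-q^2$. Only the part
symmetric in $\mu,\nu$ contributes. We work in the isospin limit, and assume the
usual framework: chiral effective theory, the OPE, and dispersion relations in
$\nu$ with one subtraction for $W_1$ and none for $W_2$.

\section{Results}

(i)
We begin with the pion mass dependence at fixed $Q^2$. Let $V^\mu$ and $A^\mu$ be
the vector and axial currents with flavor matrix $\tau^3/2$. In the limit
$m_u=m_d=0$, define $\Phi$ by
\be\label{Phidef}
i\int d^4x\,e^{iq\cdot x}\langle0|T\{V^\mu(x)V^\nu(0)-A^\mu(x)A^\nu(0)\}|0\rangle
=P^{\mu\nu}f_\pi^2\,\Phi(Q^2)\,,
\ee
where $f_\pi\approx92$~MeV. Separating the pion pole gives
\be
\Phi(Q^2)=1-\frac{Q^2}{f_\pi^2}\int_0^\infty ds\,\frac{\rho_V(s)-\rho_A(s)}{s+Q^2}\,,
\ee
where $\rho_{V,A}$ are the spectral functions measured in $\tau$ decay, up to quark
mass corrections that do not matter at our order. It is known that
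$\Phi\ge0$~\cite{Witten}, that $\Phi=\order(1/Q^4)$ at large $Q^2$~\cite{Weinberg},
and that~\cite{Das}
\be\label{Das}
\int_0^\infty dQ^2\,\Phi(Q^2)=\frac{4\pi}{3\alpha}\left(m_{\pi^+}^2-m_{\pi^0}^2\right)
\approx0.72~{\rm GeV}^2 .
\ee
Introduce the two expansion parameters
\be
\kappa=\frac{g_A^2Mm_\pi}{8\pi f_\pi^2}\,,\qquad
\ell=\frac{m_\pi^2}{(4\pi f_\pi)^2}\ln\frac{m_\pi^2}{\mu^2}\,.
\ee
At physical masses $\kappa\approx1.0$. Our first result is that, for any fixed
$Q^2>0$,
\begin{align}\label{main}
W_1^{p,n}(0,Q^2)&=\Wc^{p,n}+3\kappa\,\Phi
+\ell\,\Big\{4\big[g_A^2+M(c_2+4c_3-4c_1)\big]\Phi-4\Wc^{LR}\nonumber\\
&\qquad\mp\tfrac12(1+3g_A^2)\big(\Wc^p-\Wc^n\big)\Big\}+\order(m_\pi^2)\,.
\end{align}
The upper sign is for the proton, and the $c_i$ are the standard second-order
pion-nucleon constants. The functions $\Wc^{p,n}(Q^2)$ are the chiral limits of
$W_1^{p,n}(0,Q^2)$, and $\Wc^{LR}(Q^2)$ is the same quantity with $JJ$ replaced by
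$(VV-AA)/2$. No expansion in $Q^2$ or $1/Q^2$ has been made. The proton-neutron
difference has no linear term, and is multiplied by the $Q^2$-independent factor
$1-(1+3g_A^2)\ell$.

To derive Eq.~(\ref{main}), note that the states propagating between the currents
carry momentum $k\pm q$ or $\pm q$. In either case they lie at least $Q^2$ below
threshold in squared mass. Soft pions change the squared mass by
$\order(Mm_\pi)$ or $\order(Qm_\pi)$, and cannot put these states on shell when
$Q^2\gg Mm_\pi$. In the theory of soft pions and a heavy nucleon, $T^{\mu\nu}$ is
therefore a sum of local operators. Their coefficients depend on $q$ but not on
$m_\pi$, and all nonanalytic mass dependence comes from loops. Twist-two
operators~\cite{AS,CJ} and hard virtual photons~\cite{MM} are treated in the same
way.

Write $J=J_0+L+R$, where $J_0$ is invariant under $SU(2)_L\times SU(2)_R$ and
$L,R=(V\mp A)/2$. With $U=u^2=\exp(i\bm\tau\cdot\bm\pi/f_\pi)$, each factor of $L$
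or $R$ is represented by one factor of
\be
\tau_L=u\tau^3u^\dagger\qquad{\rm or}\qquad\tau_R=u^\dagger\tau^3u\,.
\ee
These matrices are traceless and obey $\tau_L^2=\tau_R^2=1$ and
$\tau_L\tau_R=D+\frac12[\tau_L,\tau_R]$, where
\be
D=\tfrac12{\rm Tr}\,\tau_L\tau_R=1-\frac{2(\pi_1^2+\pi_2^2)}{f_\pi^2}+\order(\pi^4)\,.
\ee
The complete list of operators without derivatives is thus
\be\label{list}
\begin{array}{lll}
J_0J_0,\ LL,\ RR: & 1, & \bar NN,\\[1mm]
J_0L,\ J_0R: & & \bar N(\tau_L\pm\tau_R)N,\\[1mm]
LR+RL: & D, & D\bar NN,\quad \bar N\,i[\tau_L,\tau_R]N,
\end{array}
\ee
where each nucleon bilinear may also contain the spin vector $S^\alpha$. In
dimensional regularization the loops are scaleless at $m_\pi=0$, so the
coefficients are fixed by matrix elements in the chiral limit. Since
$LR+RL=(VV-AA)/2$, Eq.~(\ref{Phidef}) determines the only nontrivial mesonic term,
\be\label{meson}
T^{\mu\nu}\supset\tfrac12f_\pi^2\,\Phi(Q^2)\,P^{\mu\nu}D\,.
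\ee
Its normalization is confirmed by the charged pion amplitude, $W_1=-2\Phi$, which
has the Thomson value $-2$ at $Q^2=0$.

Consider a graph with $n_L$ loops, in which the inserted operator has $d$
derivatives or powers of $m_\pi$. It is of order $m_\pi^n$, with
\be
n=2n_L+d+\Delta\quad\mbox{(nucleon operator)},\qquad
n=2n_L+d+\Delta-1\quad\mbox{(mesonic operator)},
\ee
where $\Delta\ge0$ counts the orders supplied by subleading lagrangian vertices.
Tree graphs are polynomial in $m_\pi^2$; single pion exchange vanishes in the
forward direction. Mesonic operators with $d=1$ do not occur. Indeed,
$T^{\mu\nu}(q)=T^{\nu\mu}(-q)$ makes the symmetric part even in $q$, whereas a
rank-three coefficient built from $q$, $g$ and $\epsilon$ is odd. The nonanalytic
terms with $n\le2$ consequently come from two sources: one-loop graphs of the
nucleon operators in Eq.~(\ref{list}) with $\Delta=0$, and one-loop graphs of
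Eq.~(\ref{meson}) with $\Delta=0,1$.

Take the nucleon operators first. Those containing $\tau_L-\tau_R$ or
$[\tau_L,\tau_R]$ are odd in the pion field. Their one-loop graphs are
proportional to
\be
\int d^dl\,\frac{S\cdot l}{(v\cdot l)(l^2-m_\pi^2)}\propto S\cdot v=0\,,
\ee
where $v=k/M$. The remaining operators containing $S^\alpha$ drop out of the spin
average. For $\bar NN$ the vertex and wave function corrections cancel, as
required by baryon number conservation. The same cancellation occurs for
$D\bar NN$, leaving the tadpole $\langle\pi_a^2\rangle=f_\pi^2\ell$ of each pion
component. The isovector operator was evaluated in Refs.~\cite{AS,CJ}. The three
surviving matrix elements are multiplied by
\be\label{factors}
\bar NN:\ 1\,,\qquad D\bar NN:\ 1-4\ell\,,\qquad
\bar N(\tau_L+\tau_R)N:\ 1-(1+3g_A^2)\ell\,.
\ee
In the chiral limit the second contributes $\Wc^{LR}$, and the third
$\pm(\Wc^p-\Wc^n)/2$.

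The mesonic term contributes $-\Phi\langle N|\pi_1^2+\pi_2^2|N\rangle$. We obtain
this from the known expansion of the nucleon mass~\cite{BL},
\be\label{mass}
M=\mathring M-4c_1m^2-\frac{3g_A^2m^3}{32\pi f_\pi^2}
-\frac{3m^4}{64\pi^2f_\pi^2}\left(\frac{g_A^2}{M}-8c_1+c_2+4c_3\right)
\ln\frac{m^2}{\mu^2}+\order(m^4)\,,
\ee
where $m$ is the lowest-order pion mass. It may be replaced by $m_\pi$ after
differentiating. The lagrangian depends on $m$ through
$\frac12f_\pi^2m^2\,{\rm Tr}\,U+2c_1m^2\,{\rm Tr}\,U\,\bar NN$, so the
Feynman-Hellmann theorem gives
\be
\frac{\partial M}{\partial m^2}=\frac{\langle N|\bm\pi^2|N\rangle}{4M}
-4c_1\left(1-\tfrac32\ell\right)+\order(m^2)\,.
\ee
The isospin-2 part of $\pi_1^2+\pi_2^2$ has no nucleon matrix element. Hence
\be\label{pisq}
\langle N|\pi_1^2+\pi_2^2|N\rangle=\tfrac23\langle N|\bm\pi^2|N\rangle
=-3\kappa-4\big[g_A^2+M(c_2+4c_3-4c_1)\big]\ell+\order(m_\pi^2)\,.
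\ee
Equations (\ref{factors}) and (\ref{pisq}) together give Eq.~(\ref{main}).

\vspace{5mm}
(ii)
Equation (\ref{main}) may appear to conflict with the heavy baryon expansion. At
third order the non-Born%
\footnote{
We use this label only when quoting the chiral lagrangian literature, where the
term removed is $2(G_M^2-F_D^2)$, with $F_D$ the Dirac form factor. Our results
(\ref{main}), (\ref{cross}) and (\ref{exact}) concern the full amplitude, and do
not depend on the convention discussed in Ref.~\cite{Reply}.
}
part of the subtraction function is~\cite{NP,BM}
\be\label{HB}
\overline W_1(0,Q^2)=\kappa\left[1-\frac{2m_\pi}{Q}\arctan\frac{Q}{2m_\pi}\right].
\ee
This tends to $\kappa$ for $Q\gg m_\pi$, while $3\kappa\Phi(0)=3\kappa$. The two
values are separated by a crossover at $Q^2\sim2Mm_\pi$. For $m_\pi\to0$ at fixed
$y=Q^2/(2Mm_\pi)$, we find for either nucleon
\be\label{cross}
W_1(0,Q^2)-\Wc(Q^2)=\kappa\,[\,3-2h(y)\,]+\order(m_\pi^{3/2})\,,
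\ee
where
\be
h(y)=\frac2\pi\left[\sqrt{1-y^2}\,\arccos y+y\ln2y\right].
\ee
For $y>1$ the first term in brackets is $-\sqrt{y^2-1}\,{\rm arccosh}\,y$.

In this limit $m_\pi\ll Q\ll M$, and the recoil energy $\delta=Q^2/2M$ is
comparable to $m_\pi$. Loop momenta of order $Q$ or larger allow an expansion in
$m_\pi^2$, and contribute at most $\order(m_\pi^2/Q)=\order(m_\pi^{3/2})$ to the
left side of Eq.~(\ref{cross}). For soft loop momenta, the operator (\ref{meson})
still gives $3\kappa$, since $\Phi\to1$. The new feature is that a nucleon line
carrying $\bm q$ can no longer be contracted to a point.

In the rest frame, $W_1(0,Q^2)$ is the amplitude for a spatial polarization
$\bm\epsilon\perp\bm q$. The leading coupling of such a current is the
Kroll-Ruderman vertex, of strength $g_A\,\bm\sigma\cdot\bm\epsilon/(\sqrt2f_\pi)$,
which emits a soft charged pion. Replacing it by a magnetic coupling and an
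ordinary pion vertex costs a factor $Q/M$. Coupling the current to the pion in
flight costs a factor $m_\pi/Q$. Both factors are $\order(m_\pi^{1/2})$. The direct
and crossed graphs with two Kroll-Ruderman vertices give $(2Mg_A^2/f_\pi^2)I$,
where $\omega^2=\bm l^2+m_\pi^2$ and
\begin{align}
I&=\int\frac{d^3l}{(2\pi)^3}\frac{1}{2\omega(\omega+\delta)}
=\frac{1}{4\pi^2}\int_{m_\pi}^\Lambda\frac{d\omega}{\sqrt{\omega^2-m_\pi^2}}
\left[\omega-\delta-\frac{m_\pi^2-\delta^2}{\omega+\delta}\right]\nonumber\\
&=\frac1{4\pi^2}\left[\Lambda-\delta\ln\frac{2\Lambda}{m_\pi}
-m_\pi\sqrt{1-y^2}\,\arccos y\right]+\order(1/\Lambda)\,.
\end{align}
At $m_\pi=0$ the bracket is $\Lambda-\delta\ln(\Lambda/\delta)$. The cutoff cancels
in the difference, which is $I-I|_{m_\pi=0}=-m_\pi h(y)/8\pi$. This establishes
Eq.~(\ref{cross}).

Both ends of Eq.~(\ref{cross}) provide checks. For $y\to0$ we have $h\to1$, and
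recover the limit $\kappa$ of Eq.~(\ref{HB}). The Born term adds nothing linear in
$m_\pi$ there, because the one-loop contribution to $G_M$ is proportional to
$\int_0^1dt\,[m_\pi^2+t(1-t)Q^2]^{1/2}=\pi Q/8+\order(m_\pi^2/Q)$.

For $y\to\infty$ we have $h\to(\ln2y+\frac12)/(\pi y)$. The linear term becomes
$3\kappa$, and $-2\kappa h$ contains the logarithm $4\ell g_A^2M^2/Q^2$. According to
Eq.~(\ref{main}) this should equal $-4\ell\,\Wc^{LR}$ at small $Q^2$. In that
region $\Wc^{LR}$ is dominated by the nucleon pole in the $AA$ amplitude,
\be
\Wc^{LR}\to-\frac12\cdot2M\cdot\frac{2\,(g_A/2)^2}{\delta}=-\frac{g_A^2M^2}{Q^2}\,,
\ee
and the two calculations agree.

\vspace{5mm}
(iii)
We turn to the OPE. Set $\nu=2iMQz$, and define the average of the trace over
Euclidean directions of $q$,
\be
{\cal S}(Q^2)=-\frac13\cdot\frac2\pi\int_{-1}^1dz\,\sqrt{1-z^2}\;W^\mu{}_\mu\,.
\ee
Let $F_{1,2}(x,Q^2)$ be the measured structure functions, including the elastic
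peak at $x=1$. Then, for all $Q^2>0$,
\be\label{exact}
W_1(0,Q^2)={\cal S}(Q^2)+\frac{2M^2}{Q^2}\int_0^1dx
\left[2xF_1\,(1-w)^2+F_2\,(1-w)\left(1+\frac w3\right)\right],
\ee
where $w=(r-1)/(r+1)$ and $r^2=1+4M^2x^2/Q^2$. Moreover, write the vacuum
correlator as $(q^\mu q^\nu-g^{\mu\nu}q^2)\Pi$, with OPE
$\Pi\sim\sum_iC_i(Q^2)\langle0|O_i|0\rangle$ over scalar operators. To all orders in
$\alpha_s$ and $1/Q^2$,
\be\label{scalar}
{\cal S}(Q^2)\sim-Q^2\sum_iC_i(Q^2)\,\langle N|O_i|N\rangle\,,
\ee
with connected matrix elements on the right. Every operator of nonzero spin,
whatever its twist, is summed by the positive integral in Eq.~(\ref{exact}).

To show this, insert ${\rm Im}\,W_1=2\pi F_1$ and ${\rm Im}\,W_2=4\pi F_2/\nu$ in the
dispersion relations. With $b=r^2-1$, they become
\be
W_1(\nu,Q^2)=W_1(0,Q^2)-4\int_0^1\frac{dx}{x}\,\frac{bz^2F_1}{1+bz^2}\,,\qquad
W_2(\nu,Q^2)=\frac8{Q^2}\int_0^1dx\,\frac{F_2}{1+bz^2}\,.
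\ee
The trace is $W^\mu{}_\mu=-3W_1+M^2(1-z^2)W_2$. With weight
$(2/\pi)\sqrt{1-z^2}$, the average of $1/(1+bz^2)$ is $2/(1+r)=1-w$. Using
$b=4w/(1-w)^2$, the other averages follow:
\be
\frac{bz^2}{1+bz^2}\to w=\frac{M^2x^2}{Q^2}(1-w)^2\,,\qquad
\frac{1-z^2}{1+bz^2}\to\frac{(1-w)(3+w)}{4}\,.
\ee
Substitution gives Eq.~(\ref{exact}).

Next, each term in the OPE of $T^\mu{}_\mu$ can be written as a function of $Q^2$
times $q_{\alpha_1}\cdots q_{\alpha_j}O^{\alpha_1\cdots\alpha_j}$, with $O$ symmetric
and traceless. The spin-averaged matrix element of $O$ is proportional to the
traceless part of $k^{\alpha_1}\cdots k^{\alpha_j}$. Its contraction with the $q$'s is
proportional to the Chebyshev polynomial $U_j(z)$, whose average vanishes for
$j>0$. A scalar operator enters $T^{\mu\nu}$ multiplied by $P^{\mu\nu}$, by current
conservation, and its coefficient does not depend on the external state. This
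gives Eq.~(\ref{scalar}).

The subtraction function of Ref.~\cite{GLR} is proportional to the trace at the
single point $z=1/2$. There $U_2=0$ but $U_4=-1$, so spin-4 operators reappear at
order $1/Q^4$. Since the $U_j$ are complete, ours is the only weight that removes
all nonzero spins from the trace.

\vspace{5mm}
(iv)
Equations (\ref{exact}) and (\ref{scalar}) turn known results into higher-order
corrections to $W_1(0,Q^2)$. Write the leading power as $2M^2(A_2+A_0)/Q^2$, and
set $a=\alpha_s(Q)/4\pi$, with all operators renormalized in the
$\overline{\rm MS}$ scheme at $\mu=Q$. The spin-2 part is the leading-twist value of
$\int dx\,(2F_2-F_L)$, where $F_L=F_2-2xF_1$. The second moments of the coefficient
functions in Refs.~\cite{LNRV,RV} give, for $n_f$ light flavors,
\begin{align}\label{A2}
A_2&=\left[2-\tfrac89a-(21.368+6.123\,n_f)\,a^2\right]\sum_qe_q^2\langle x\rangle_q
\nonumber\\
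&\quad-\Big(\sum_qe_q^2\Big)\left[\left(\tfrac53a+30.784\,a^2\right)\langle x\rangle_g
+0.428\,a^2\sum_q\langle x\rangle_q\right]+\order(a^3)\,.
\end{align}
Here $\langle x\rangle_{q,g}$ are momentum fractions, with antiquarks included. The
vacuum coefficients of Refs.~\cite{SVZ,CGS} give the spin-0 part,
\be\label{A0}
2M^2A_0=-2\left(1+\tfrac43a\right)\sum_qe_q^2\langle N|m_q\bar qq|N\rangle
-\frac a3\left(1+\tfrac{14}3a\right)\Big(\sum_qe_q^2\Big)\langle N|G^2|N\rangle+\dots
\ee
Since $a\langle N|G^2|N\rangle$ is of order $M^2$, the next order requires the
three-loop gluon coefficient. This has been computed, together with the quark
coefficients, in Ref.~\cite{BHS}. In the notation of that paper,
$2M^2A_0=-\sum_nC_n^{V,T}\langle N|{\cal O}_n|N\rangle$, with both flavor matrices equal
to the charge matrix $\hat e$. The leading power is thereby determined through
order $\alpha_s^2$.

The first nonvanishing coefficient of each operator in Eqs.~(\ref{A2}) and
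(\ref{A0}) agrees with Ref.~\cite{HP}. For illustration, take the proton momentum
fractions used there, with $n_f=4$, $Q=2$~GeV and $\alpha_s=0.30$. The successive
orders are $A_2=0.366-0.022-0.013=0.33$, compared with $0.35$ for the terms
retained in Ref.~\cite{HP}.

At order $1/Q^4$, all spin-2 and spin-4 matrix elements are contained in the
measured integral of Eq.~(\ref{exact}). The remainder follows from the tree-level
vacuum coefficients~\cite{SVZ,KGL}:
\begin{align}\label{dim6}
{\cal S}\big|_{1/Q^4}=\frac1{Q^4}\Big\langle N\Big|\,
&8\pi\alpha_s\big(\bar\psi\gamma_\mu\gamma_5T^A\hat e\,\psi\big)^2
+\frac{16\pi\alpha_s}9\big(\bar\psi\gamma_\mu T^A\hat e^2\psi\big)
\big(\bar\psi\gamma^\mu T^A\psi\big)\nonumber\\
&+\frac83\sum_qe_q^2m_q^3\bar qq\,\Big|N\Big\rangle\,,
\end{align}
where $\psi=(u,d,s,\dots)$. For light quarks the last term is negligible, and two
scalar matrix elements are the only unmeasured input at this order.

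As a check, take a free Dirac particle of unit charge. It has $W_1(0,Q^2)=0$ and
$2xF_1=F_2=\delta(1-x)$, so that Eq.~(\ref{exact}) gives
${\cal S}=-4M^2/Q^2+16M^4/(3Q^4)+\dots$. Both terms agree with Eqs.~(\ref{A0}) and
(\ref{dim6}) for $\langle\bar qq\rangle=2M$.

\section{Remarks}

(i)
The question raised in Ref.~\cite{Reply} about the dipole continuation can now be
answered. The form used by BM is
\be
\overline W_1=\frac{2M\beta}{\alpha}\,\frac{Q^2}{(1+Q^2/2M_\beta^2)^2}
\ \longrightarrow\ \frac{8M\beta M_\beta^4}{\alpha\,Q^2}\,.
\ee
Matching its slope and curvature to Eq.~(\ref{HB}) gives
$\beta=\alpha g_A^2/(192\pi f_\pi^2m_\pi)$ and $M_\beta^2=20m_\pi^2/3$ near the chiral
limit. The coefficient of $1/Q^2$ is then $(400/27)\kappa m_\pi^2$, which vanishes as
$m_\pi^3$. The true coefficient does not vanish. For example, with only massless $u$
and $d$ quarks, the asymptotic momentum fraction $\langle x\rangle_q=3/22$ and the
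trace anomaly give
\be
A_2+A_0\to\frac59\left(\frac3{11}+\frac2{29}\right)\approx0.19\,.
\ee
The relation is therefore false in QCD. This does not exclude using the dipole as
a rough estimate at the physical pion mass, as advocated in Ref.~\cite{Comment}.

The correct connection is given by Eqs.~(\ref{cross}) and (\ref{main}). The
coefficient of $\kappa$ changes from $1$ to $3$ around $Q^2=2Mm_\pi$, and is then cut
off by $\Phi(Q^2)$. The Weinberg sum rules prevent it from contributing to the
$1/Q^2$ term at all. It ends in the four-quark term (\ref{dim6}).

\vspace{5mm}
(ii)
The operator (\ref{meson}) is a Lorentz scalar, so $3\kappa\Phi$ belongs entirely to
${\cal S}$. This permits a further check. The Cottingham formula reads
$\delta M=-(3\alpha/16\pi M)\int dQ^2\,{\cal S}$. Inserting $3\kappa\Phi$ and using
Eq.~(\ref{Das}), we find
\be
\delta M=-\frac{3g_A^2m_\pi}{32\pi f_\pi^2}\left(m_{\pi^+}^2-m_{\pi^0}^2\right).
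\ee
This is precisely the first-order effect of the pion mass splitting on the
one-loop self energy $-g_A^2(2m_{\pi^+}^3+m_{\pi^0}^3)/(32\pi f_\pi^2)$.

\vspace{5mm}
(iii)
It has been proposed that the subtraction function could be found from data
alone, through an unsubtracted dispersion relation for
$W_L=(M^2+\nu^2/4Q^2)W_2-W_1$~\cite{Biloshytskyi}. This would eliminate ${\cal S}$,
but it cannot hold at large $Q^2$. The argument is that of the Schwinger term sum
rule~\cite{JVW}. With $\widetilde F_L=r^2F_2-2xF_1\ge0$, the relation would imply
\be
W_L(0,Q^2)=2\int_0^1\frac{dx}{x^2}\,\widetilde F_L\ \ge\ 2\int_0^1dx\,\widetilde F_L\,.
\ee
The right side decreases only as $\alpha_s(Q)$, while the OPE makes the left side
$\order(1/Q^2)$.

\vspace{5mm}
(iv)
Finally, we comment on numerical size. The dimension-six coefficient of the
charged-current correlator obtained from $\tau$ decay is
${\cal O}_6\approx-3.6\times10^{-3}~{\rm GeV}^6$~\cite{GPR}, so that
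$\Phi\to-{\cal O}_6/(2f_\pi^2Q^4)\approx0.2~{\rm GeV}^4/Q^4$. Relative to the leading
power, $3\kappa\Phi$ is then about $1~{\rm GeV}^2/Q^2$. This single term is four
times the allowance for power corrections in Ref.~\cite{HP}.

Its effect on the Lamb shift is nevertheless small. The $2S$ shift is
$7.1\,\mu{\rm eV}\times\int dQ\,k(Q)[W_1(0,Q^2)-W_1(0,0)]$, and the weight given in
Ref.~\cite{HP} obeys $0<k(Q)\le3m_\mu^2/Q^3$. Positivity of $\Phi$ and
Eq.~(\ref{Das}) then bound the contribution of $3\kappa\Phi$ from $Q>1$~GeV by
$0.3\,\mu{\rm eV}$.

These numbers refer to one term of Eq.~(\ref{main}), and are not an evaluation of
$W_1(0,Q^2)$. At the physical pion mass the logarithm is comparable to the linear
term, as it is for the nucleon sigma term, and $2Mm_\pi\approx0.26~{\rm GeV}^2$ is not
far below the hadronic scale. The functions $\Wc^{p,n}$ and $\Wc^{LR}$ at
intermediate $Q^2$, and the matrix elements in Eq.~(\ref{dim6}), still require
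nonperturbative input. We therefore do not quote a new value for the Lamb shift.
For lattice calculations that supply this input, Eq.~(\ref{main}) gives the form
of the chiral extrapolation at $Q^2\gg Mm_\pi$, and Eq.~(\ref{exact}) isolates the
part that is not already measured.

\end{document}
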